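\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Perf}{\operatorname{Perf}}

\title{Wrapped Floer cohomology and aperiodic Lagrangian correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that all nonzero iterates of an invertible Lagrangian correspondence can be Floer-theoretically disjoint from the diagonal, even though the symplectic cohomology is nonzero over every field. In each even dimension at least six we give a Liouville manifold and an exact symplectomorphism whose iterates have neither fixed points nor translated points at infinity. In each even dimension at least twelve we give a Weinstein manifold and an autoequivalence of its wrapped Fukaya category whose nonzero powers all have vanishing twisted Hochschild homology and cohomology over the integers. The second construction deletes every torsion point from the mirror of a torus by removing a single Lagrangian disk.
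\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Lagrangian correspondences are the natural morphisms of symplectic geometry. Wehrheim and Woodward \cite{WW} and Fukaya \cite{Fukaya} showed how they act on Fukaya categories of closed manifolds, and Gao \cite{Gao1}, \cite{Gao2} developed the theory for wrapped Fukaya categories. For Weinstein manifolds the picture is now well understood. The K\"unneth theorem of Ganatra, Pardon and Shende \cite{GPS} identifies perfect bimodules with objects built from correspondences, and \cite{GKLW} gives criteria for such an object to define a functor between the small categories.

A correspondence $\mathcal{L}$ from a Liouville manifold $M$ to itself can be iterated. The basic invariants of the resulting dynamical system are the groups
\begin{equation}\label{eq: traces}
HW^{*}(\Delta, \mathcal{L}^{k}), \qquad k \in \Z,
\end{equation}
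where $\Delta \subset M^{-} \times M$ is the diagonal and $\mathcal{L}$ is assumed invertible. For $k = 0$ this is the symplectic cohomology $SH^{*}(M)$. If $\mathcal{L}$ is the graph of $\varphi$, the generators are the fixed points of $\varphi^{k}$ and the Reeb trajectories that close up after applying $\varphi^{k}$; compare \cite{Uljarevic}.

Viterbo's algebraic Weinstein conjecture \cite{Viterbo}, \cite{Shende} predicts that the group for $k = 0$ always detects a Reeb orbit. It is natural to ask the corresponding question for the other iterates: if $SH^{*}(M) \neq 0$, must \eqref{eq: traces} be nonzero for some $k \neq 0$? The answer is yes in the familiar situations. It is trivially so for maps of finite order. For the cotangent lift of a diffeomorphism of a closed manifold, the groups are the homology groups of twisted loop spaces \cite{APS}, which are never zero modulo $2$. Mirror symmetry points the same way, because wrapped Fukaya categories are defined over $\Z$ and an automorphism of an affine scheme of finite type over $\Z$ always has a periodic point (Lemma \ref{lem: commutative}). In this paper we show that the answer is nevertheless no.

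\begin{definition}
An invertible object $\mathcal{L}$ of the split-closed wrapped Fukaya category of $M^{-} \times M$ is \emph{aperiodic} if $HW^{*}(\mathcal{L}^{j}, \mathcal{L}^{k}) = 0$ for all $j \neq k$. Here $\mathcal{L}$ is either a graph, iterated by geometric composition, or, for Weinstein $M$, an invertible bimodule, iterated by tensor product.
\end{definition}

We should say at once what is not proved. Our results concern the iterates $k \neq 0$. They do not decide Viterbo's conjecture, which is the stronger goal behind this work; see section \ref{section: concluding remark}.

\subsection{Correspondences without chords}

For general Liouville manifolds the failure is already visible in the dynamics. Write $\Gamma_{\varphi} \subset M^{-} \times M$ for the graph of $\varphi$.

\begin{theorem}\label{thm: Liouville}
For every $n \ge 3$ there is a Liouville manifold $(M, \lambda)$ of finite type and dimension $2n$, with an action of $\Z^{n-2}$ by diffeomorphisms preserving $\lambda$, having the following properties.
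\begin{enumerate}[label=(\roman*)]
\item The symplectic cohomology of $M$ is nonzero over every nonzero commutative ring.
\item There is a contact form at infinity for which no nontrivial element of $\Z^{n-2}$ has a fixed point or a translated point.
\item There is an admissible Hamiltonian on $M^{-} \times M$ which has no chord of any length from $\Gamma_{\varphi}$ to $\Gamma_{\psi}$, for any distinct $\varphi, \psi \in \Z^{n-2}$. Consequently
\begin{equation*}
HW^{*}(\Gamma_{\varphi}, \Gamma_{\psi}) \cong
\begin{cases}
SH^{*}(M) & \text{if } \varphi = \psi, \\
0 & \text{if } \varphi \neq \psi.
\end{cases}
\end{equation*}
\item The action preserves a conical Lagrangian submanifold $L$ with $HW^{*}(L, L) \neq 0$.
\end{enumerate}
\end{theorem}

Part (iv) shows that the vanishing does not come from moving every object off itself. The manifolds are not new. They belong to Huang's family of mapping tori of contact contractions \cite{Huang}, which generalizes examples of Mitsumatsu \cite{Mitsumatsu} and Geiges \cite{Geiges}. Units of number fields are used to build related manifolds in \cite{MNW} and \cite{OT}, and Floer theory of the four-dimensional case is studied in \cite{CLMM}. Our observation is that the units not used to form $M$ act on it, and rotate a circle-valued first integral through irrational angles.

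\subsection{Autoequivalences}

The manifolds of Theorem \ref{thm: Liouville} are not Weinstein, and one might suspect that this is the cause. The wrapped Fukaya category of a Weinstein manifold is given by finitely many generators and relations over $\Z$, which leaves no obvious room for an irrational angle. Our main result is that aperiodic correspondences exist all the same.

\begin{theorem}\label{thm: Weinstein}
For every $n \ge 6$ there is a Weinstein manifold $M$ of finite type and dimension $2n$, and an autoequivalence $\Phi$ of $\Perf \W(M; \Z)$, such that:
\begin{enumerate}[label=(\roman*)]
\item $SH^{*}(M; \mathbb{F}) \neq 0$ for every field $\mathbb{F}$;
\item for every $k \neq 0$,
\begin{equation*}
HH_{*}(\W(M), \Phi^{k}) = 0 = HH^{*}(\W(M), \Phi^{k});
\end{equation*}
\item $\Phi$ fixes a split-generator, and is represented by an aperiodic object of $\Perf \W(M^{-} \times M)$.
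\end{enumerate}
\end{theorem}

The object in (iii) is a summand of a twisted complex of Lagrangian correspondences. We do not claim that it is a graph.

The model for $\Phi$ is the map $x \mapsto qx$ of an algebraic torus, which has no periodic points unless $q$ has finite order. Over a finite field every $q$ has finite order. We therefore let $q$ vary over a second torus and delete all torsion points from that torus. This takes infinitely many divisors, but by strong approximation they can be chosen to form finitely many orbits of a free subgroup of $SL_{2}(\Z)$. After forming a crossed product, the deletion becomes a quotient by finitely many objects. Such a quotient can be realized by removing a Lagrangian disk. This last idea is due to Lazarev and Sylvan \cite{LS}, who used it to invert primes, and it rests on \cite{EGL} and \cite{GPS}.

\section{Geometry of Liouville manifolds from number fields}

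\subsection{Conventions}

A Liouville manifold $(M, \lambda)$ is the completion of a Liouville domain. We write $Z$ for the Liouville vector field and $r$ for a radial coordinate, so that $Zr = r$. A Hamiltonian is admissible if it equals $r^{2}$ outside a compact set. The product $M^{-} \times M$ carries the form $(-\lambda) \oplus \lambda$, whose Liouville vector field is $Z \oplus Z$.

A diffeomorphism $\varphi$ preserving $\lambda$ commutes with $Z$. Its graph is therefore a conical exact Lagrangian submanifold. A \emph{translated point} of $\varphi$ is a point $y \in \{r = 1\}$ such that $\varphi(y)$ lies in $\{r = 1\}$, on the Reeb trajectory of $y$.

\subsection{The manifold}

Let $K$ be a totally real number field of degree $n \ge 3$, with ring of integers $\mathcal{O}$ and embeddings $\sigma_{1}, \dots, \sigma_{n}$. These identify $\mathcal{O}$ with a lattice in $\R^{n}$. Put $T = \R^{n}/\mathcal{O}$, and give $T^{*}T$ the form $\lambda = \sum p_{j} dx_{j}$. A totally positive unit $\epsilon$ acts on $T^{*}T$, preserving $\lambda$, by
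\begin{equation}\label{eq: action of units}
x_{j} \mapsto \sigma_{j}(\epsilon) x_{j}, \qquad p_{j} \mapsto \sigma_{j}(\epsilon)^{-1} p_{j}.
\end{equation}

By Dirichlet's theorem, the vectors $(\log \sigma_{j}(\epsilon))_{j}$ form a lattice in the hyperplane of $\R^{n}$ where the coordinates sum to zero. Hence there is a totally positive unit $u$ with $\sigma_{j}(u) < 1$ for all $j \ge 2$. There is also a group $U \cong \Z^{n-2}$ of totally positive units with $U \cap \langle u \rangle = \{1\}$. Set $\ell = \log \sigma_{1}(u) > 0$, and define
\begin{equation}
\tilde{M} = \{p_{1} > 0\} \subset T^{*}T, \qquad M = \tilde{M}/\langle u \rangle.
\end{equation}
The action of $u$ is free and proper, since it translates $\log p_{1}$ by $-\ell$. Each $\epsilon \in U$ induces a diffeomorphism $\varphi_{\epsilon}$ of $M$ preserving $\lambda$.

\begin{lemma}
$(M, \lambda)$ is a Liouville manifold of finite type.
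\end{lemma}
\begin{proof}
For $j \ge 2$ let $a_{j} = \ell^{-1} \log \sigma_{j}(u) < 0$ and $q_{j} = p_{j} p_{1}^{-a_{j}}$. By \eqref{eq: action of units} the $q_{j}$ are invariant under $u$. They identify $M$ with $N \times \R^{n-1}$, where $N$ is the mapping torus of $u$ on $T$. In the coordinates $(x, t = \log p_{1}, q)$ we have
\begin{equation*}
Z = \partial_{t} + \sum_{j \ge 2} b_{j} q_{j} \partial_{q_{j}}, \qquad b_{j} = 1 - a_{j} > 1.
\end{equation*}
This vector field is complete. It points outward along the boundary of the compact set $\{\sum q_{j}^{2} \le 1\}$, and the flow of this boundary covers the complement.
\end{proof}

Since $N$ is a closed orientable manifold of dimension $n+1$, the manifold $M$ is not Weinstein. The radial coordinate on $\{q \neq 0\}$ is the positive solution $r$ of $\sum_{j} q_{j}^{2} r^{-2b_{j}} = 1$. On the product we use the radial coordinate $\rho$ defined by
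\begin{equation}\label{eq: radial in product}
\sum_{j} (q_{j}^{2} + q_{j}'^{2}) \rho^{-2b_{j}} = 1,
\end{equation}
where primes refer to the second factor.

\subsection{A first integral}

Call a function on $M$, or on $M^{-} \times M$, \emph{basic} if its lift to $\tilde{M}$, or to $\tilde{M} \times \tilde{M}$, depends only on the momenta. The functions $r$ and $\rho$ are basic. The flow of a basic Hamiltonian fixes the momenta and translates the tori. In particular it preserves, on each factor, the function
\begin{equation}
F: M \to \R/\ell\Z, \qquad F = \log p_{1}.
\end{equation}

\begin{lemma}\label{lem: rotation}
We have $F \circ \varphi_{\epsilon} = F + \theta(\epsilon)$, where $\theta: U \to \R/\ell\Z$ is an injective homomorphism.
\end{lemma}
\begin{proof}
By \eqref{eq: action of units}, $\theta(\epsilon) = -\log \sigma_{1}(\epsilon)$. If this lies in $\ell\Z$, then $\sigma_{1}(\epsilon) = \sigma_{1}(u^{k})$ for some $k$. As $\sigma_{1}$ is injective on $K$, we get $\epsilon = u^{k}$, and so $\epsilon = 1$.
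\end{proof}

\section{Wrapped Floer cohomology of the graphs}

\subsection{Non-vanishing}

Let $L \subset M$ be the image of $\{x = 0\} \subset \tilde{M}$. It is a conical exact Lagrangian submanifold, diffeomorphic to $S^{1} \times \R^{n-1}$ and preserved by $U$.

\begin{lemma}\label{lem: nonvanishing}
No closed Reeb orbit of $\{r = 1\}$ is contractible in $M$, and no Reeb chord of $L$ is homotopic, relative to its endpoints, to a path in $L$.
\end{lemma}
\begin{proof}
Up to the sign convention, a Reeb trajectory of length $s > 0$ lifts to the path $(x + \tau \nabla r(p), p)$, $0 \le \tau \le s$, in $\tilde{M}$. We have $\nabla r(p) \neq 0$, because $p \cdot \nabla r = Zr = 1$.

Suppose the trajectory is closed in $M$. Its endpoints in $\tilde{M}$ differ by a power of $u$, and this power is trivial since $p_{1}$ is constant. So the lift is a loop in the nonzero class $s \nabla r(p) \in \mathcal{O}$ of $\pi_{1}(M) = \mathcal{O} \rtimes \langle u \rangle$.

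A chord of $L$ likewise represents the double coset of a nonzero element of $\mathcal{O}$ with respect to $\pi_{1}(L) = \langle u \rangle$. This is not the trivial double coset.
\end{proof}

Floer complexes split according to homotopy classes. By the lemma, the summands belonging to the trivial classes have no generators in the cylindrical end, so they compute ordinary cohomology. Thus $H^{*}(M)$ is a direct summand of $SH^{*}(M)$, and $H^{*}(L)$ is a direct summand of $HW^{*}(L, L)$. This proves parts (i) and (iv) of Theorem \ref{thm: Liouville}.

\subsection{Vanishing}

The Reeb flow preserves $F$, while $\varphi_{\epsilon}$ changes $F$ by the nonzero constant $\theta(\epsilon)$ when $\epsilon \neq 1$. This proves part (ii).

For part (iii), take an admissible Hamiltonian of the form $h(\rho)$, with $\rho$ as in \eqref{eq: radial in product} and $h$ zero near $0$. It is basic, so its flow preserves
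\begin{equation*}
(m, m') \mapsto F(m') - F(m).
\end{equation*}
This function equals $\theta(\epsilon)$ on the graph of $\varphi_{\epsilon}$. By Lemma \ref{lem: rotation}, no trajectory joins two different graphs. The wrapped Floer complex of such a pair is therefore zero, and no perturbation is needed to define it. The same argument applies to the split Hamiltonian of \cite{Gao1} built from $r$.

Finally, $\mathrm{id} \times \varphi_{\epsilon}$ preserves the Liouville form of the product and carries $\Delta$ to the graph of $\varphi_{\epsilon}$. So the self-Floer cohomology of every graph is $HW^{*}(\Delta, \Delta)$, which is $SH^{*}(M)$ by \cite{Ganatra}. This completes the proof of Theorem \ref{thm: Liouville}. \qed

\section{An aperiodic automorphism of a localized group ring}\label{section: algebra}

\subsection{The obstruction}

For an automorphism $\phi$ of a ring $A$, let $A_{\phi}$ be the bimodule $A$ with action $a \cdot b \cdot a' = a b \phi(a')$. The following lemma shows what a construction over $\Z$ has to avoid.

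\begin{lemma}\label{lem: commutative}
Let $\phi$ be an automorphism of a nonzero finitely generated commutative ring $R$. Then $HH_{0}(R, R_{\phi^{k}}) \neq 0$ for some $k \ge 1$.
\end{lemma}
\begin{proof}
A maximal ideal of $R$ has a finite residue field $\mathbb{F}$. The set of homomorphisms $R \to \mathbb{F}$ is finite and nonempty, and $\phi$ permutes it. A homomorphism fixed by $\phi^{k}$ factors through $R/(f - \phi^{k}f : f \in R) = HH_{0}(R, R_{\phi^{k}})$.
\end{proof}

\subsection{Covering the torsion points}

Choose two hyperbolic elements of $SL_{2}(\Z)$ with disjoint fixed point sets on $\R P^{1}$. Sufficiently high powers of them generate a Schottky group $G$. This is a free group of rank two whose nontrivial elements are all hyperbolic. In particular,
\begin{equation}\label{eq: hyperbolic}
\det(g - 1) = 2 - \operatorname{tr} g \neq 0 \qquad \text{for } 1 \neq g \in G.
\end{equation}
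The group $G$ is Zariski dense in $SL_{2}$. By the strong approximation theorem \cite{MVW}, its closure $\bar{G}$ in $SL_{2}(\hat{\Z})$ is open. Since $SL_{2}(\Z)$ is dense in $SL_{2}(\hat{\Z})$, we can choose $h_{1}, \dots, h_{s} \in SL_{2}(\Z)$ with $SL_{2}(\hat{\Z}) = \bigcup_{i} \bar{G} h_{i}$. Let $e_{1}$ be the first basis vector of $\Z^{2}$, and put $m_{i} = h_{i} e_{1}$.

\begin{lemma}\label{lem: covering}
Let $\mathbb{F}$ be a field and $\chi: \Z^{2} \to \mathbb{F}^{\times}$ a character of finite order. Then $\chi(g m_{i}) = 1$ for some $g \in G$ and some $i$.
\end{lemma}
\begin{proof}
The image of $\chi$ is cyclic, say of order $d$. By the theory of elementary divisors, $\ker \chi$ contains a primitive vector, which we write as $h e_{1}$ with $h \in SL_{2}(\Z)$. We have $h \in \bar{G} h_{i}$ for some $i$, and hence $h \equiv g h_{i} \pmod{d}$ for some $g \in G$. Since $\chi$ is trivial on $d\Z^{2}$, it follows that $\chi(g m_{i}) = \chi(h e_{1}) = 1$.
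\end{proof}

\subsection{The ring}

Fix $n \ge 6$. Let $B = \Sigma_{2} \times T^{n-6}$, where $\Sigma_{2}$ is the closed surface of genus two, and choose a surjection $\Pi = \pi_{1}(B) \to G$. Let $\Lambda = \Z^{2} \oplus \Z^{2}$. We write its elements multiplicatively as $z^{m} x^{m'}$, with $m, m' \in \Z^{2}$. The group $\Pi$ acts on $\Lambda$ diagonally through $G$, and we put
\begin{equation}
\Gamma = \Lambda \rtimes \Pi.
\end{equation}

This is the fundamental group of a flat $T^{4}$-bundle $Q \to B$, which is a closed aspherical manifold of dimension $n$. Its tangent bundle is the pullback of $TB \oplus E \oplus E$, where $E$ is the oriented plane bundle associated to $\Pi \to SL_{2}(\R)$. Hence $Q$ is orientable and spin.

Let $S \subset \Z[\Lambda]$ be the multiplicative set generated by the elements $1 - z^{g m_{i}}$, for $g \in G$ and $1 \le i \le s$. It is invariant under $\Pi$, so we can form
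\begin{equation}
R = S^{-1}\Z[\Lambda], \qquad A = R \rtimes \Pi = \bigoplus_{\gamma \in \Pi} R\gamma.
\end{equation}
The ring $A$ is the Ore localization of $\Z[\Gamma]$ at $S$. It is flat over $\Z[\Gamma]$ on both sides, and $A \otimes_{\Z[\Gamma]} A = A$. For every field $\mathbb{F}$, the elements of $S$ are nonzero in the domain $\mathbb{F}[\Lambda]$. Therefore
\begin{equation}\label{eq: nonzero}
A \otimes \mathbb{F} \neq 0.
\end{equation}

Define an automorphism $\phi$ of $\Lambda$ by
\begin{equation}
\phi(z^{m}) = z^{m}, \qquad \phi(x^{m}) = x^{m} z^{m}.
\end{equation}
It commutes with the action of $\Pi$ and fixes $S$ pointwise. It thus extends to an automorphism of $A$ which is the identity on $\Pi$.

\begin{lemma}\label{lem: no fixed points}
Let $k \neq 0$ and $\gamma \in \Pi$, and let $\psi$ be the automorphism $\gamma \circ \phi^{k}$ of $\Lambda$. The elements $1 - t\psi(t)^{-1}$, for $t \in \Lambda$, generate the unit ideal of $R$.
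\end{lemma}
\begin{proof}
Otherwise there is a homomorphism $\omega$ from $R$ to a field with $\omega(\psi(t)) = \omega(t)$ for all $t \in \Lambda$. Put $\chi(m) = \omega(z^{m})$, and let $g \in G$ be the image of $\gamma$.

If $g \neq 1$, taking $t = z^{m}$ shows that $\chi$ is trivial on $(g - 1)\Z^{2}$. This subgroup has finite index by \eqref{eq: hyperbolic}. If $g = 1$, taking $t = x^{m}$ shows that $\chi^{k} = 1$. In both cases $\chi$ has finite order. By Lemma \ref{lem: covering}, $\omega$ annihilates an element of $S$. This is impossible, since the elements of $S$ are units of $R$.
\end{proof}

\subsection{Hochschild groups}

\begin{proposition}\label{prop: Hochschild}
The diagonal bimodule of $A$ is perfect, and for every $k \neq 0$,
\begin{equation*}
HH_{*}(A, A_{\phi^{k}}) = 0 = HH^{*}(A, A_{\phi^{k}}).
\end{equation*}
\end{proposition}
\begin{proof}
Since $Q$ is a finite classifying space for $\Gamma$, the diagonal bimodule of $\Z[\Gamma]$ is perfect. Extending scalars to $A$ on both sides gives $A \otimes^{L}_{\Z[\Gamma]} A = A$. This proves the first claim. It also shows that for every $A$-bimodule $P$,
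\begin{equation*}
HH_{*}(A, P) = H_{*}(\Gamma; P), \qquad HH^{*}(A, P) = H^{*}(\Gamma; P),
\end{equation*}
where $\Gamma$ acts on $P$ by conjugation.

Take $P = A_{\phi^{k}}$. By the Lyndon--Hochschild--Serre spectral sequences, it is enough to show that the homology and cohomology of $\Lambda$ with coefficients in $P$ vanish. Both are computed by a finite Koszul complex, so they commute with the decomposition $P = \bigoplus_{\gamma} R\gamma$.

An element $t \in \Lambda$ acts on the summand $R\gamma$ by
\begin{equation*}
f\gamma \mapsto t f \gamma \, \phi^{k}(t)^{-1} = t\psi(t)^{-1} f \gamma, \qquad \psi = \gamma \circ \phi^{k}.
\end{equation*}
The complex for this summand is therefore the Koszul complex over $R$ of the four elements $1 - t_{j}\psi(t_{j})^{-1}$, where $t_{1}, \dots, t_{4}$ is a basis of $\Lambda$. The map $t \mapsto t\psi(t)^{-1}$ is a homomorphism, so these four elements generate the ideal of Lemma \ref{lem: no fixed points}. That ideal is all of $R$, and hence the Koszul complex is acyclic.
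\end{proof}

\section{From localizations to Weinstein manifolds}

\subsection{Outline of strategy}

It remains to realize $A$ geometrically. The wrapped Fukaya category of $T^{*}Q$ is that of $\Z[\Gamma]$, and the cone of $1 - z^{m_{i}}$ is the conormal bundle of a loop. We attach subcritical handles to turn the union of these conormal bundles into a disk, and then remove the disk.

We use the following results. All categories are $\Z$-graded and linear over $\Z$, and $\Perf$ denotes the split-closed triangulated envelope.

\begin{enumerate}[label=(\alph*)]
\item Let $Q$ be a closed aspherical spin manifold with fundamental group $\Gamma$. Let $X$ be obtained from $T^{*}Q$ by attaching subcritical Weinstein handles, over which the grading structure extends. Then Floer theory with the zero section, equipped with the local system $\Z[\Gamma]$, gives an equivalence $\Perf \W(X) \to \Perf \Z[\Gamma]$. For $X = T^{*}Q$ this is due to Abouzaid \cite{Abouzaid1}, \cite{Abouzaid2}. In general, a cotangent fibre is the only Lagrangian cocore and so generates, and its endomorphism algebra is not changed by subcritical handles \cite{GPS}.

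\item Let $D$ be a Lagrangian disk with Legendrian boundary in a Weinstein domain, to which the Liouville vector field is tangent. Then, after a Weinstein homotopy, the domain is obtained from a Weinstein subdomain by attaching one critical handle with cocore $D$ \cite[Section 2]{EGL}.

\item If $X$ is obtained from a Weinstein subdomain $M$ by attaching a critical handle with cocore $D$, then $\Perf \W(M) \simeq \Perf(\W(X)/D)$ \cite[Section 11]{GPS}.

\item For a Weinstein manifold $M$, the K\"unneth functor identifies $\Perf \W(M^{-} \times M)$ with the category of perfect $\W(M)$-bimodules \cite{GPS}.
\end{enumerate}

\subsection{The disk}

\begin{proposition}\label{prop: realization}
There is a Weinstein manifold $M$ of finite type and dimension $2n$ with $\Perf \W(M) \simeq \Perf A$.
\end{proposition}
\begin{proof}
Represent $z^{m_{1}}, \dots, z^{m_{s}} \in \Gamma$ by disjoint embedded loops $\gamma_{i} \subset Q$. Let $L_{i} \cong S^{1} \times D^{n-1}$ be their conormal bundles in the disk cotangent bundle. Choose a Morse function on $Q$ with a gradient vector field $v$ tangent to all the $\gamma_{i}$. Adding a small multiple of the cotangent lift of $v$ to the canonical Liouville field gives a Weinstein structure \cite[Example 11.12]{CE}. Its Liouville field is tangent to $Q$ and to each $L_{i}$.

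The circle $c_{i} = S^{1} \times \{pt\}$ in the Legendrian $\partial L_{i} \cong S^{1} \times S^{n-2}$ is isotropic. Its conformal symplectic normal bundle is the complexification of its normal bundle in $\partial L_{i}$. Choose a framing of the latter, and use it to attach a Weinstein $2$-handle along $c_{i}$. The Lagrangian $L_{i}$ extends across the handle by a copy of $D^{2} \times D^{n-2}$ tangent to the Liouville field. This $2$-handle cancels the $1$-handle of $L_{i}$, so the extension is a disk.

Next join these $s$ disks by attaching $s - 1$ Weinstein $1$-handles at points of their boundaries. We obtain a Weinstein domain $X$ containing a single Lagrangian disk $D$. The Liouville field is tangent to $D$, and $D$ meets the disk cotangent bundle in $\bigsqcup_{i} L_{i}$. The $L_{i}$ have vanishing Maslov class, and the cores of the new handles lie in $D$. So the grading structure extends to $X$, using the tangent planes of $D$ along the cores.

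We now compute the image of $D$ under the equivalence (a). The disk meets $Q$ cleanly along the circles $\gamma_{i}$. The Liouville form vanishes on both Lagrangians, so all intersection points have the same action. The Floer complex is therefore the sum of the Morse complexes of these circles \cite{Pozniak}. The coefficients are in $\Z[\Gamma]$, twisted by a sign that compares the spin structures. Up to a shift, the $i$-th summand is the cone of multiplication by $1 \pm z^{m_{i}}$.

The sign depends on the restriction to $L_{i}$ of the spin structure of $D$. The two framings of $c_{i}$ induce the two different spin structures on $L_{i}$. We choose the framing for which the summand is
\begin{equation*}
C_{i} = \operatorname{Cone}\bigl(1 - z^{m_{i}}: \Z[\Gamma] \to \Z[\Gamma]\bigr).
\end{equation*}

By (b) and (c), there is a Weinstein subdomain of $X$ whose completion $M$ satisfies
\begin{equation*}
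\Perf \W(M) \simeq \Perf\bigl(\Perf \Z[\Gamma] / \langle C_{1}, \dots, C_{s} \rangle\bigr).
\end{equation*}
By \cite{Neeman}, the right-hand side is the category of compact objects in the right orthogonal of the $C_{i}$ in $D(\Z[\Gamma])$. A complex lies in this orthogonal exactly when each $1 - z^{m_{i}}$ acts invertibly on its cohomology. In that case the conjugates $1 - z^{g m_{i}}$ act invertibly too, and hence so does all of $S$. The orthogonal is thus $D(A)$, whose compact objects form $\Perf A$.
\end{proof}

\subsection{Proof of Theorem \ref{thm: Weinstein}}

Let $M$ be as in Proposition \ref{prop: realization}, and let $\Phi$ be the autoequivalence induced by $\phi$. It fixes the free module of rank one, which is a split-generator.

The ring $A$ is flat over $\Z$, so \eqref{eq: nonzero} shows that $\W(M; \mathbb{F}) \neq 0$ for every field $\mathbb{F}$. Wrapped Floer cohomology is a unital module over symplectic cohomology \cite{Ritter}, and (i) follows.

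Part (ii) is Proposition \ref{prop: Hochschild}, by Morita invariance.

The same proposition shows that the bimodules $A_{\phi^{k}}$ are perfect. By (d) they are represented by objects $\mathcal{L}^{k}$ of $\Perf \W(M^{-} \times M)$, which are the tensor powers of $\mathcal{L} = \mathcal{L}^{1}$. For $j \neq k$,
\begin{equation*}
HW^{*}(\mathcal{L}^{j}, \mathcal{L}^{k}) \cong \operatorname{Ext}^{*}_{A \otimes A^{op}}(A_{\phi^{j}}, A_{\phi^{k}}) \cong HH^{*}(A, A_{\phi^{k-j}}) = 0.
\end{equation*}
This proves (iii). \qed

\subsection{Concluding remark}\label{section: concluding remark}

Both constructions use a commuting family of quantities to keep the nonzero iterates away from the diagonal: the momenta $p$ in Theorem \ref{thm: Liouville}, and the monomials $z^{m}$ in Theorem \ref{thm: Weinstein}. The argument gives nothing for $k = 0$, where that family is carried to itself. In Theorem \ref{thm: Liouville}, for example, there are closed Reeb orbits in classes of the lattice $\mathcal{O}$. A counterexample to Viterbo's conjecture along these lines would need a second mechanism to cancel such orbits, and we have not found one.

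\begin{thebibliography}{CLMM}

\bibitem[APS]{APS} A. Abbondandolo, A. Portaluri and M. Schwarz, \emph{The homology of path spaces and Floer homology with conormal boundary conditions}, J. Fixed Point Theory Appl. 4 (2008).

\bibitem[Ab1]{Abouzaid1} M. Abouzaid, \emph{A cotangent fibre generates the Fukaya category}, Adv. Math. 228 (2011).

\bibitem[Ab2]{Abouzaid2} M. Abouzaid, \emph{On the wrapped Fukaya category and based loops}, J. Symplectic Geom. 10 (2012).

\bibitem[CE]{CE} K. Cieliebak and Y. Eliashberg, \emph{From Stein to Weinstein and back}, AMS Colloquium Publications 59, 2012.

\bibitem[CLMM]{CLMM} K. Cieliebak, O. Lazarev, T. Massoni and A. Moreno, \emph{Floer theory of Anosov flows in dimension three}, arXiv:2211.07453.

\bibitem[EGL]{EGL} Y. Eliashberg, S. Ganatra and O. Lazarev, \emph{Flexible Lagrangians}, Int. Math. Res. Not. (2020).

\bibitem[Fu]{Fukaya} K. Fukaya, \emph{Unobstructed immersed Lagrangian correspondence and filtered $A_{\infty}$ functor}, arXiv:1706.02131.

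\bibitem[Gan]{Ganatra} S. Ganatra, \emph{Symplectic cohomology and duality for the wrapped Fukaya category}, arXiv:1304.7312.

\bibitem[GKLW]{GKLW} S. Ganatra, C. Kuo, W. Li and H. Wu, \emph{Functors from Lagrangian correspondences for wrapped sheaf categories}, arXiv:2611.07466.

\bibitem[GPS]{GPS} S. Ganatra, J. Pardon and V. Shende, \emph{Sectorial descent for wrapped Fukaya categories}, J. Amer. Math. Soc. 37 (2024).

\bibitem[Gao1]{Gao1} Y. Gao, \emph{Wrapped Floer cohomology and Lagrangian correspondences}, arXiv:1703.04032.

\bibitem[Gao2]{Gao2} Y. Gao, \emph{Functors of wrapped Fukaya categories from Lagrangian correspondences}, arXiv:1712.00225.

\bibitem[Ge]{Geiges} H. Geiges, \emph{Symplectic manifolds with disconnected boundary of contact type}, Int. Math. Res. Not. (1994).

\bibitem[Hu]{Huang} Y. Huang, \emph{A dynamical construction of Liouville domains}, arXiv:1910.14132.

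\bibitem[LS]{LS} O. Lazarev and Z. Sylvan, \emph{Prime-localized Weinstein subdomains}, Geom. Topol. 27 (2023).

\bibitem[MNW]{MNW} P. Massot, K. Niederkr\"uger and C. Wendl, \emph{Weak and strong fillability of higher dimensional contact manifolds}, Invent. Math. 192 (2013).

\bibitem[MVW]{MVW} C. R. Matthews, L. N. Vaserstein and B. Weisfeiler, \emph{Congruence properties of Zariski-dense subgroups I}, Proc. London Math. Soc. 48 (1984).

\bibitem[Mi]{Mitsumatsu} Y. Mitsumatsu, \emph{Anosov flows and non-Stein symplectic manifolds}, Ann. Inst. Fourier 45 (1995).

\bibitem[Ne]{Neeman} A. Neeman, \emph{The connection between the $K$-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel}, Ann. Sci. \'Ecole Norm. Sup. 25 (1992).

\bibitem[OT]{OT} K. Oeljeklaus and M. Toma, \emph{Non-K\"ahler compact complex manifolds associated to number fields}, Ann. Inst. Fourier 55 (2005).

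\bibitem[Po]{Pozniak} M. Po\'zniak, \emph{Floer homology, Novikov rings and clean intersections}, in Northern California Symplectic Geometry Seminar, Amer. Math. Soc., 1999.

\bibitem[Ri]{Ritter} A. Ritter, \emph{Topological quantum field theory structure on symplectic cohomology}, J. Topol. 6 (2013).

\bibitem[Sh]{Shende} V. Shende, \emph{An algebraic approach to the algebraic Weinstein conjecture}, arXiv:2101.03469.

\bibitem[Ul]{Uljarevic} I. Uljarevi\'c, \emph{Floer homology of automorphisms of Liouville domains}, arXiv:1404.2128.

\bibitem[Vi]{Viterbo} C. Viterbo, \emph{Functors and computations in Floer homology with applications, I}, Geom. Funct. Anal. 9 (1999).

\bibitem[WW]{WW} K. Wehrheim and C. Woodward, \emph{Functoriality for Lagrangian correspondences in Floer theory}, Quantum Topol. 1 (2010).

\end{thebibliography}

\end{document}
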